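\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{problem}[subsection]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}

\title[A $K$-contact non-Sasakian sphere bundle]{A simply connected $K$-contact non-Sasakian sphere bundle over a quartic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hajduk and Tralle that simply connected closed $K$-contact manifolds need not admit Sasakian structures. The example is a $3$-sphere bundle over a quartic surface in $\CP^3$, and its third Betti number is $1$. No symplectic blow-up, symplectic sum or rational homotopy theory is used. The method extends to every odd dimension $\geq 7$.
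\end{abstract}

\maketitle

\section{Introduction}

Chapter 7 of the book of Boyer and Galicki \cite{BG} raises the following problem.

\begin{problem}\label{probl:bg}
Must a simply connected closed $K$-contact manifold admit a Sasakian structure?
\end{problem}

\noindent Hajduk and Tralle \cite{HT} showed that the answer is no. Our purpose is to give a simpler proof of their theorem.

\begin{thm}\label{thm:main}
There is a simply connected closed $K$-contact manifold which admits no Sasakian structure.
\end{thm}

We recall the definitions. Let $\eta$ be a contact form on $M$ with Reeb field $\xi$. Let $\Phi$ be a complex structure on the bundle $\ker\eta$, extended to $TM$ by $\Phi\xi=0$, such that
$$g(X,Y)=d\eta(\Phi X,Y)+\eta(X)\eta(Y)$$
is a Riemannian metric. The pair $(\eta,\Phi)$ is a {\bf\em $K$-contact structure} if $\xi$ is a Killing field of $g$. It is {\bf\em Sasakian} if, in addition, the almost complex structure on $M\times\R^{>0}$ which equals $\Phi$ on $\ker\eta$ and sends $\xi$ to $r\,\partial/\partial r$ is integrable.

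Several solutions of Problem \ref{probl:bg} are known. The manifolds of \cite{HT} are sphere bundles over simply connected symplectic manifolds with odd $b_3$, and these bases come from the blow-up construction of McDuff \cite{McD} or the surgery of Gompf \cite{G}. Lin \cite{Lin} obtained examples in dimensions $\geq 9$ from symplectic manifolds violating the hard Lefschetz property. Biswas, Fern\'andez, Mu\~noz and Tralle \cite{BFMT} used higher Massey products. Mu\~noz and Tralle \cite{MT} reached dimension $7$ with a circle bundle over one of Gompf's $6$-manifolds, blown up if necessary along a surface supplied by Donaldson--Auroux theory. Dimension $5$, which is much harder and is not treated here, was settled by Mu\~noz \cite{M}; see also \cite{MR}.

In these proofs a large part of the work lies in building a suitable non-K\"ahler symplectic manifold or orbifold. Our base is just a smooth quartic surface $S\subset\CP^3$. The real and imaginary parts of its holomorphic $2$-form are symplectic, so are all their convex combinations, and their product is zero. After a small perturbation and a rescaling they are the curvature forms of two line bundles. The convexity property makes the unit sphere bundle of the sum of these line bundles $K$-contact. The vanishing of the product says that its Euler class is zero, so that $b_3=1$, which is impossible for a Sasakian $7$-manifold.

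Each ingredient has a precedent. The contact form is that of Yamazaki's fiber join \cite{Y}, a special case of Lerman's contact fat bundles \cite{L}; we check its properties directly. The obstruction is the one used in \cite{HT} and \cite{MT}. Boyer and T\o nnesen-Friedman \cite[Sections 2 and 3]{BT} noted that a zero Euler class would force an odd Betti number, and used this in the opposite direction, to show that the Euler classes of certain Sasakian sphere bundles are nonzero. The closest earlier work is by Cho \cite{C}, who used two symplectic forms with zero cup product on a $4$-manifold, such as a K3 surface, to make the hard Lefschetz property fail on a $2$-sphere bundle. The quotient of our $7$-manifold by its Reeb flow is a symplectic manifold of Cho's type, although the proof never passes to this quotient. What we add is the observation that these ideas together solve Problem \ref{probl:bg} in a few lines.

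The proof of Theorem \ref{thm:main} is complete at the end of Section \ref{sec:construct}. Section \ref{sec:higher} is a supplement, in which the same method gives examples in all odd dimensions $\geq 7$. Cohomology has real coefficients unless stated otherwise.

\section{The obstruction from Betti numbers}\label{sec:betti}

The only fact about Sasakian manifolds that we need is the following classical theorem of Fujitani \cite{F} and Blair--Goldberg \cite{BlG}; see also \cite[Theorem 7.4.11]{BG}.

\begin{thm}\label{thm:betti}
If a closed manifold of dimension $2n+1$ admits a Sasakian structure, then its Betti number $b_p$ is even for every odd $p\leq n$.
\end{thm}

We shall apply it to the unit sphere bundle $M$ of a complex vector bundle of rank $2$ over a closed connected manifold $B$. If $e\in H^4(B)$ is the Euler class, the Gysin sequence reads
\begin{equation}\label{eq:gysin}
H^{p-4}(B)\stackrel{e}{\longrightarrow}H^p(B)\longrightarrow H^p(M)\longrightarrow H^{p-3}(B)\stackrel{e}{\longrightarrow}H^{p+1}(B).
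\end{equation}
Taking $p=3$, we see that
\begin{equation}\label{eq:b3}
b_3(M)=b_3(B)+1\qquad\text{if } e=0.
\end{equation}

\section{Contact fat sphere bundles}\label{sec:fat}

Call two closed $2$-forms $\omega_1,\omega_2$ on a closed connected manifold $B$ a {\bf\em fat pair} if their cohomology classes are integral and $(1-t)\omega_1+t\omega_2$ is nondegenerate for every $t\in[0,1]$.

Given a fat pair, choose Hermitian line bundles $L_1,L_2$ with unitary connections of curvature $-2\pi i\,\omega_1$ and $-2\pi i\,\omega_2$. Let $M(\omega_1,\omega_2)$ be the unit sphere bundle of $L_1\oplus L_2$. It is an $S^3$-bundle over $B$, so it is simply connected if $B$ is. Its Euler class is
$$e=c_1(L_1)\,c_1(L_2)=[\omega_1][\omega_2].$$

\begin{prop}[cf.\ \cite{Y,L}]\label{prop:fat}
The manifold $M=M(\omega_1,\omega_2)$ admits a $K$-contact structure.
\end{prop}

\begin{proof}
In local unitary frames the connections are $d-ia_j$, where $a_j$ is a real $1$-form with $da_j=2\pi\omega_j$. Let $z_1,z_2$ be the fiber coordinates, and put
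$$\eta=\sum_{j=1}^2\operatorname{Im}\big(\bar z_j(dz_j-ia_jz_j)\big)=\eta_0-|z_1|^2a_1-|z_2|^2a_2,$$
where $\eta_0$ is the standard contact form of $S^3$. Multiplying the $j$-th frame by $e^{i\varphi}$ replaces $z_j$ by $e^{-i\varphi}z_j$ and $a_j$ by $a_j-d\varphi$, and leaves $\eta$ unchanged. So $\eta$ is defined on all of $M$, and for any given $x\in B$ we may assume that $a_1$ and $a_2$ vanish at $x$. At a point $(x,z)$ we then have
$$\eta=\eta_0,\qquad d\eta=d\eta_0-2\pi\big(|z_1|^2\omega_1+|z_2|^2\omega_2\big).$$
Since $|z_1|^2+|z_2|^2=1$, the form in brackets is nondegenerate on $T_xB$. Hence $d\eta$ is nondegenerate on $\ker\eta=T_xB\oplus\ker\eta_0$, and $\eta$ is a contact form. The same formulas show that its Reeb field $\xi$ is that of $\eta_0$. Thus $\xi$ generates the circle action $(z_1,z_2)\mapsto(e^{is}z_1,e^{is}z_2)$, which preserves $\eta$.

By averaging, choose a circle-invariant inner product on $\ker\eta$, and write $d\eta(X,Y)=\langle X,AY\rangle$ on this bundle. The operator $A$ is skew and invertible. Put $P=(-A^2)^{1/2}$ and $\Phi=AP^{-1}$. Then $\Phi^2=-\mathrm{Id}$, and $d\eta(\Phi X,Y)=\langle X,PY\rangle$ is symmetric and positive definite. Both $\eta$ and $\Phi$ are circle-invariant, so $\xi$ is a Killing field of the resulting metric $g$.
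\end{proof}

\section{A construction of the seven-dimensional example}\label{sec:construct}

Let $S\subset\CP^3$ be a smooth quartic surface. It is simply connected by the Lefschetz hyperplane theorem, and so $b_3(S)=b_1(S)=0$. By the adjunction formula it has a nowhere vanishing holomorphic $2$-form $\Omega=\alpha+i\beta$. The real forms $\alpha$ and $\beta$ are closed. Since $\Omega\wedge\Omega=0$ and $\Omega\wedge\bar\Omega$ is a positive volume form,
\begin{equation}\label{eq:ab}
\alpha\wedge\beta=0,\qquad \alpha\wedge\alpha=\beta\wedge\beta>0.
\end{equation}

We write $x\cdot y$ for the intersection form on $H^2(S)$. Observe that if $\gamma$ is a closed $2$-form, then classes close to $[\gamma]$ have representatives $C^0$-close to $\gamma$: add to $\gamma$ a small combination of fixed closed forms representing a basis of $H^2(S)$.

\begin{lemma}\label{lemma:quartic}
The surface $S$ carries a fat pair with $[\omega_1][\omega_2]=0$.
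\end{lemma}

\begin{proof}
By \eqref{eq:ab}, the square of $(1-t)\alpha+t\beta$ is $((1-t)^2+t^2)\,\alpha\wedge\alpha$, so this form is nondegenerate for all $t$. It remains to make the classes integral. Take rational classes $x_1$ close to $[\alpha]$ and $y$ close to $[\beta]$, and set
$$x_2=y-\frac{x_1\cdot y}{x_1\cdot x_1}\,x_1 .$$
Then $x_2$ is rational and $x_1\cdot x_2=0$. Moreover $x_2$ is close to $[\beta]$, because $[\alpha]\cdot[\beta]=0$ and $[\alpha]\cdot[\alpha]>0$. Represent $x_1$ and $x_2$ by forms close to $\alpha$ and $\beta$. As $S\times[0,1]$ is compact, all convex combinations of these two forms are still nondegenerate. Multiplying both by a suitable positive integer gives the required pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M=M(\omega_1,\omega_2)$ for the pair of Lemma \ref{lemma:quartic}. This is a simply connected closed $7$-manifold, and it is $K$-contact by Proposition \ref{prop:fat}. Its Euler class is zero, so $b_3(M)=1$ by \eqref{eq:b3}. By Theorem \ref{thm:betti} with $p=n=3$, it admits no Sasakian structure.
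\end{proof}

\section{Examples in higher dimensions}\label{sec:higher}

The same construction gives a whole series of examples. The dimensions below are known to occur, by \cite{HT,Lin,MT}.

\begin{thm}\label{thm:all}
In every odd dimension $\geq 7$ there is a simply connected closed $K$-contact manifold which admits no Sasakian structure.
\end{thm}

We first find a base of real dimension $6$.

\begin{lemma}\label{lemma:threefold}
A smooth hyperplane section $B$ of the Segre embedding $S\times S\subset\CP^{15}$ is simply connected and carries a fat pair with $[\omega_1][\omega_2]=0$.
\end{lemma}

\begin{proof}
By the Lefschetz hyperplane theorem, $B$ is simply connected and the restriction $H^2(S\times S)\to H^2(B)$ is an isomorphism. Let $\kappa$ be the Fubini--Study form on $S$, representing the hyperplane class $a$, so that $a\cdot a=4$. We have $\alpha\wedge\kappa=0$ for reasons of type. Scale $\Omega$ so that $[\alpha]\cdot[\alpha]=12$.

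We claim that $[\alpha]$ is a limit of rational classes $x$ with $x\cdot a=0$ and $x\cdot x=12$. The space $V=a^\perp\subset H^2(S;\Q)$ is nondegenerate of signature $(2,19)$. By Meyer's theorem, an indefinite rational quadratic form of rank at least $5$ represents zero \cite[Chapter IV]{Se}. So $V$ contains a hyperbolic plane, and hence a vector $x_0$ of square $12$. The squares of $[\alpha]-x_0$ and $[\alpha]+x_0$ add up to $48$. Changing the sign of $x_0$ if necessary, we may therefore assume that $w=[\alpha]-x_0$ has nonzero square. The reflection in $w$ takes $x_0$ to $[\alpha]$. Applying to $x_0$ the reflections in vectors of $V$ close to $w$ proves the claim.

Represent such a class $x$ by a form $\sigma$ close to $\alpha$. For a form or class $\gamma$ on $S$, write $\gamma^+=\mathrm{pr}_1^*\gamma+\mathrm{pr}_2^*\gamma$ on $S\times S$. Let $J$ be the complex structure of $S\times S$. Since $\alpha^+$ is the real part of a $(2,0)$-form, $\alpha^+(X,JX)=0$ for all $X$. Hence, if $\sigma$ is close enough to $\alpha$,
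$$(\kappa^++t\sigma^+)(X,JX)>0\qquad\text{for } X\neq0,\ |t|\leq 1.$$
These forms are therefore nondegenerate on the complex submanifold $B$, and for a suitable integer $N>0$ the restrictions
$$\omega_1=N(\kappa^++\sigma^+)|_B,\qquad \omega_2=N(\kappa^+-\sigma^+)|_B$$
are a fat pair. From $ax=0$ and $x^2=3a^2$ in $H^4(S)$ we get
$$a^+\big((a^+)^2-(x^+)^2\big)=(3a^2-x^2)\otimes a+a\otimes(3a^2-x^2)=0.$$
As $B$ is Poincar\'e dual to $a^+$, this gives $\int_B[\omega_1][\omega_2]\,u=0$ for every $u\in H^2(S\times S)\cong H^2(B)$. By Poincar\'e duality on $B$, we conclude that $[\omega_1][\omega_2]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $(B,\omega_1,\omega_2)$ be given by Lemma \ref{lemma:quartic} or Lemma \ref{lemma:threefold}. In both cases $B$ is K\"ahler, so $b_3(B)$ is even. By \eqref{eq:b3}, the manifold $M(\omega_1,\omega_2)$ has odd $b_3$. Together with Proposition \ref{prop:fat} and Theorem \ref{thm:betti}, this settles dimensions $7$ and $9$.

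Now let $k\geq1$, and let $Y$ be either $\CP^{2k}$ or a smooth quadric $Q\subset\CP^{2k+1}$. Let $\kappa_Y$ be its Fubini--Study form, representing the hyperplane class $h$. The forms $\omega_1+\kappa_Y$ and $\omega_2+\kappa_Y$ are a fat pair on $B\times Y$. They give a simply connected $K$-contact manifold $M_Y$ of dimension $\dim B+4k+3$, with Euler class $e=([\omega_1]+h)([\omega_2]+h)$.

The cohomology of $Q$ has a basis $1,h,\dots,h^{2k},v$, where $v$ has degree $2k$ and $hv=0$. Thus
$$H^*(B\times Q)\cong H^*(B\times\CP^{2k})\oplus H^*(B)\,v .$$
Multiplication by $e$ preserves both summands. On the first it agrees with multiplication by the Euler class of $M_{\CP^{2k}}$. On the second it is multiplication by $[\omega_1][\omega_2]=0$. The sequence \eqref{eq:gysin} with $p=2k+3$ therefore gives
$$b_{2k+3}(M_Q)=b_{2k+3}(M_{\CP^{2k}})+b_3(B)+1 .$$
So one of the two manifolds has odd $b_{2k+3}$. Its dimension is $2n+1$ with $n=\frac12\dim B+2k+1\geq 2k+3$, and by Theorem \ref{thm:betti} it admits no Sasakian structure. This settles the remaining dimensions $7+4k$ and $9+4k$.
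\end{proof}

\end{document}
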